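\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\SS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{UNIQUENESS OF QUANTIZATION OF SLODOWY SLICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the filtered quantizations of the Slodowy slice at any non-principal
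nilpotent element of a simple Lie algebra. The finite $W$-algebra is the only one,
apart from an explicit list of cases where the quantizations form an affine space.
For every nilpotent element, we identify the finite $W$-algebra with Kontsevich's
star product on the slice.
\end{abstract}

\maketitle

\section{\bf Introduction}
\subsection{}
Fix a complex semisimple Lie algebra $\g$, with adjoint group $G$, and an
$\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g$; the case $e=0$ is allowed. We identify $\g$
with $\g^*$ by the Killing form, write $\SS=e+\Ker\ad f$ for the Slodowy slice, and put
$P=\C[\SS]$. With its Kazhdan grading, $P$ is a polynomial algebra on generators of degree
at least $2$, and it carries a Poisson bracket of degree $-2$.

To an isotropic subspace $\ell$ of the $(-1)$-eigenspace of $\ad h$, Gan and Ginzburg attach
a filtered algebra $H_\ell$. Their main theorem \cite[Theorem 4.1]{GG}, which extends a
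result of Premet \cite{Pr}, says that $\gr H_\ell=P$ as graded Poisson algebras and that
$H_\ell$ does not depend on $\ell$. This algebra is the \emph{finite $W$-algebra}; we denote
it by $H$ and its centre by $\ZZ$. Our purpose is to find all quantizations of $P$, and to
recognize $H$ among them from the Poisson bracket alone.

\subsection{}\label{defs}
A \emph{graded Poisson algebra} will mean a Poisson algebra $R=\bigoplus_{n\ge0}R_n$ with
bracket of degree $-2$. A \emph{quantization} of $R$ is a filtered algebra
$A=\bigcup_{n\ge0}F_nA$ such that $[F_mA,F_nA]\subset F_{m+n-2}A$, together with an
isomorphism $\gr A\cong R$ of graded Poisson algebras. Nothing is assumed about the centre
of $A$. An isomorphism of quantizations is a filtered algebra isomorphism inducing the
identity on $R$.

The \emph{components} of $e$ are its projections to the simple ideals of $\g$. A component is
\emph{exceptional} if it occurs in the left half of the following table.
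\begin{center}\small
\begin{tabular}{ll|ll|l}
$\g$ & $e$ & $\g'$ & $e'$ & extra degrees\\ \hline
$B_n$, $n\ge2$ & subregular & $A_{2n-1}$ & subregular & $3,5,\dots,2n-1$\\
$C_n$, $n\ge3$ & two blocks $(a,b)$ & $D_{n+1}$ & $(a+1,b+1)$ & $n+1$\\
$F_4$ & subregular & $E_6$ & subregular & $5,9$\\
$G_2$ & subregular & $D_4$ & subregular & $4,4$\\
$G_2$ & $\dim Ge=8$ & $C_3$ & $(4,1,1)$ & $4$
\end{tabular}
\end{center}
The last column lists the degrees of basic invariants of $\g'$ that remain after removing
those of $\g$. We call $e$ \emph{ordinary} if none of its components is principal or
exceptional. The \emph{unfolding} $(\g',e')$ of an arbitrary pair $(\g,e)$ is obtained by
replacing each exceptional component as in the table and deleting the simple ideals in which
$e$ is principal. The element $e'$ is always ordinary. Objects attached to it will carry a prime.

We show in \S\ref{sec:lift} that each quantization of $P$ has a canonical decomposition
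$H'\otimes_{\ZZ'}B$, where $B$ quantizes the Poisson centre of $P$
(Theorem \ref{main}). For $\g$ simple and $e$ non-principal this gives a complete list.
If $e$ is not in the table, \emph{every quantization of $P$ is isomorphic to $H$, by a
unique isomorphism}. If $e$ is in the table, uniqueness fails: the quantizations are
quotients of $H'$ by central elements, and they form an affine space of positive dimension.

In \S\ref{sec:kont} we prove that, \emph{for all $\g$ and $e$, the algebra $H$ is
isomorphic to $P$ with Kontsevich's star product} (Theorem \ref{kont}). We also show
that for ordinary $e$ the uniqueness of the algebra $H$ persists when the Kazhdan grading is
replaced by any positive grading for which the bracket is homogeneous of negative degree
(Theorem \ref{anygrading}).

\subsection{}
Earlier independence results compare particular constructions of $H$. Brundan and Goodwin
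\cite{BG} vary the good grading, Sadaka \cite{Sa} treats certain classes of admissible
pairs, and Losev \cite{L1} constructs $H$ by Fedosov quantization.

Closest to the present paper is the work of Ambrosio, Carnovale, Esposito and Topley
\cite{ACET}, which builds on Namikawa \cite{Na} and Losev \cite{L4}. They prove that for
ordinary $e$ in a simple Lie algebra, $H$ is universal among the quantizations of the
\emph{nilpotent part} of $\SS$ over a commutative central base. This would give our uniqueness
statement if one assumed that the Poisson centre of $P$ lifts to the centre of the
quantization. We make no such assumption, and it can fail when $e$ has principal components.
The list of exceptional elements, and their partners $e'$, come from Slodowy \cite{Sl} and
Lehn, Namikawa and Sorger \cite{LNS}. The theorem of \cite{LNS} is our main geometric input.
Type $C$ was studied further in \cite{HL} and \cite{AT}, and surjections $H'\to H$ in the
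subregular case appear in \cite{ACET}.

For $e=0$, Theorem \ref{kont} is due to Kontsevich \cite{K}. We deduce the general case from
this one and Losev's decomposition theorem. Kontsevich's methods were applied to
$W$-algebras before by Batakidis and Papalexiou \cite{BP}, who identify $H$ with a reduction
algebra attached to $\g^*$.

\section{\bf A vanishing lemma}
\subsection{}
Let $\varphi:\g\to\fc=\g/\!/G$ be the adjoint quotient, and let $Z=\C[\fc]$. We recall some
standard facts from \cite[\S5]{Sl} and \cite[\S5]{Pr}. The action map $G\times\SS\to\g$ is
smooth, and $\varphi|_\SS$ is flat. Its zero fibre $\SS_0$ is reduced, irreducible and normal,
and has finitely many symplectic leaves. The smooth locus $\SS_0^{\reg}$ is the open leaf,
consisting of principal nilpotent elements. Thus $Z$ is a Poisson central subalgebra of $P$,
and $P$ is a free graded $Z$-module with a basis containing $1$. An invariant of degree $a$
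has Kazhdan degree $2a$. We put $\bar P=P/Z_+P=\C[\SS_0]$.

Two deeper results will be used. In both, $\g$ is simple.
\begin{itemize}
\item[(A)] If $e$ is subregular, the Kodaira--Spencer map of $\SS\to\fc$ at $0$ is injective.
In other words, no nonzero vector of $T_0\fc$ lifts to a vector field on $\SS$ along $\SS_0$
\cite[\S8.7]{Sl}.
\item[(B)] If $e$ is ordinary, every Poisson deformation of $\SS_0$ over $\C[\eps]/(\eps^2)$ is
a base change of $\SS\to\fc$ \cite[Theorems 1.2 and 1.3]{LNS}.
\end{itemize}

\subsection{}
Given a Poisson homomorphism $P\to R$, let $C^k(P;R)$ be the space of skew-symmetric maps
$P^k\to R$ that are derivations in each argument. These spaces form a complex under the
Chevalley--Eilenberg differential $\delta$, with cohomology $HP^k(P;R)$. In low degrees,
\[
(\delta r)(a)=\{a,r\},\qquad (\delta u)(a,b)=\{a,u(b)\}+\{u(a),b\}-u(\{a,b\}).
\]

\begin{Lem}\label{van}
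If no component of $e$ is principal, then $HP^0(P;\bar P)=\C$ and $HP^1(P;\bar P)=0$.
If $e$ is ordinary, then also $HP^2(P;\bar P)=0$.
\end{Lem}

\begin{proof}
By the K\"unneth formula we may assume $\g$ simple. The claim about $HP^0$ holds because
$\SS_0$ has a dense leaf.

Let $u$ be a $1$-cocycle. For $z\in Z$ the cocycle identity shows that $u(z)$ is Poisson
central in $\bar P$, hence constant. So $u|_Z$ is a vector $v\in T_0\fc$, and $u$ is a lift of $v$
along $\SS_0$. Consider the $G$-equivariant sheaf $\operatorname{Coker}d\varphi$ on $\g$.
Since $d\varphi$ kills the directions tangent to orbits, this sheaf restricts on any Slodowy slice to
the cokernel of the differential of the restricted map. The vector $v$ defines an invariant
section of its restriction to the nilpotent cone. The pullback of this section to $\SS_0$ is
zero, so by smoothness of the action map the section is zero on the open subset $G\SS_0$ of
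the cone. As $e$ is not principal, $G\SS_0$ contains the subregular and principal orbits.
Restricting to a subregular slice and using (A), we find $v=0$.

Hence $u$ descends to a Poisson derivation of $\bar P$. Such a derivation is Hamiltonian,
cf.\ \cite{L4}; here is the argument. The Springer resolution of $\SS_0$ is homotopy
equivalent to a Springer fibre, so its first cohomology vanishes \cite{DLP}. The classes of
its exceptional divisors are linearly independent, by the negativity lemma
\cite[Lemma 3.39]{KM}. The Gysin sequence now gives $H^1(\SS_0^{\reg},\C)=0$. The closed
$1$-form on $\SS_0^{\reg}$ corresponding to $u$ is therefore the differential of a regular
function, which extends to $\SS_0$ by normality. Thus $HP^1(P;\bar P)=0$.

Now let $e$ be ordinary and let $c$ be a $2$-cocycle. Make the square-zero extension
$E=P\oplus\bar P\eps$ into a Poisson algebra by
\[
\{a+x\eps,\,b+y\eps\}=\{a,b\}+\bigl(c(a,b)+\{a,y\}+\{x,b\}\bigr)\eps .
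\]
Let $z_1,\dots,z_r$ be homogeneous free generators of $Z$. Each $c(z_i,-)$ is a $1$-cocycle,
hence a coboundary. So there are Poisson central elements $\tilde z_i=z_i+x_i\eps$ of $E$.
They generate a Poisson ideal $J$.

We claim that $J\cap\bar P\eps=0$. An element of $J$ has the form $\sum a_i\tilde z_i$ with
$a_i\in P$, since $\eps\tilde z_i=0$. If $\sum a_iz_i=0$, then all $a_i$ lie in $Z_+P$, because
the $z_i$ form a regular sequence. In that case $\sum a_ix_i=0$ in $\bar P$, proving the claim.

It follows that $E/J$ is a Poisson deformation of $\bar P$, flat over $\C[\eps]/(\eps^2)$, and
that $E=P\times_{\bar P}E/J$. By (B), the map $P\to\bar P$ lifts to a Poisson homomorphism
$P\to E/J$. This yields a Poisson section $a\mapsto a+w(a)\eps$ of $E\to P$. Then $w$ is a
derivation and $c=-\delta w$.
\end{proof}

\subsection{}\label{Y}
Let $Y$ be any graded Poisson algebra with a graded homomorphism from $Z$ to its Poisson
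centre. Then $R=P\otimes_ZY$ is a graded Poisson algebra containing $Y$.

\begin{Cor}\label{vanY}
If no component of $e$ is principal, then $HP^0(P;R)=Y$ and $HP^1(P;R)=0$. If $e$ is
ordinary, then also $HP^2(P;R)=0$.
\end{Cor}

\begin{proof}
Put $C=C^\bullet(P;P)/Z$, where $Z\subset C^0(P;P)$. The terms of $C$ are free graded
$Z$-modules with gradings bounded below, and $C\otimes_ZY=C^\bullet(P;R)/Y$. By Lemma
\ref{van}, $C\otimes_Z\C$ is exact in cohomological degrees $\le1$, resp.\ $\le2$. Filter
$C\otimes_ZY$ by the subcomplexes $C\otimes_ZY_{\ge n}$. The successive quotients are direct
sums of copies of $C\otimes_Z\C$, and the filtration is finite in each Kazhdan degree. So
$C\otimes_ZY$ is exact in the same range.
\end{proof}

\section{\bf Unfolding of $\SS$}
\subsection{}
Suppose for the moment that $\g$ is simple and $e$ is exceptional. Then there is an
isomorphism of graded Poisson algebras
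\begin{equation}\label{nilp}
\bar P'\cong\bar P .
\end{equation}
In type $C$ this is \cite[Theorem 1.1]{AT}. For subregular $e$, the surfaces $\SS_0$ and
$\SS_0'$ are $\C^*$-equivariantly isomorphic to the same Kleinian singularity
\cite[\S\S8.3, 8.7]{Sl}. The ratio of the two brackets is a function of degree zero, hence a
nonzero constant, and it can be made equal to $1$ using the $\C^*$-action. In the remaining
case, an isomorphism of germs is given in \cite{LNS}; we check the graded Poisson statement
in \S\ref{app}.

We return to arbitrary $(\g,e)$. Write $Z=Z^{(1)}\otimes Z^{(2)}$, where $Z^{(2)}$ comes from the
simple ideals in which $e$ is principal and $Z^{(1)}$ from the others.

\begin{Prop}\label{unf}
There is a graded Poisson homomorphism $\psi:P'\to P$ such that $\psi(Z')=Z^{(1)}$ and the
induced map $P'\otimes_{Z'}Z\to P$ is an isomorphism.
\end{Prop}

\begin{proof}
We may assume $\g$ simple. If $e$ is ordinary, take the identity map. If $e$ is principal,
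then $P=Z$ and $P'=\C$. So let $e$ be exceptional, and put $J_n=Z_{\ge n}P$.

By \eqref{nilp} we have a graded Poisson homomorphism $P'\to P/J_1$. Suppose it has been
lifted to $P/J_n$. As $P'$ is a polynomial algebra, it lifts further to a graded algebra
homomorphism $\theta:P'\to P/J_{n+1}$. The map
$(a,b)\mapsto\{\theta a,\theta b\}-\theta\{a,b\}$ is a $2$-cocycle with values in
$J_n/J_{n+1}\cong\bar P'\otimes Z_n$. By Lemma \ref{van} for $e'$, we can add a derivation of degree zero to
$\theta$ so as to make it Poisson. The process stabilizes in each degree and produces $\psi$.

By the graded Nakayama lemma, $\psi(P')$ and $Z$ generate $P$. So $\psi(Z')$ lies in the
Poisson centre of $P$, which is $Z$ by Corollary \ref{vanY}. The map
$P'\otimes_{Z'}Z\to P$ of free graded $Z$-modules is bijective modulo $Z_+$, hence bijective.

If $\psi(Z')\ne Z$, there is a nonzero $v\in T_0\fc$ that annihilates $\psi(Z')$. Then
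$a\otimes z\mapsto v(z)\bar a$ is a $1$-cocycle $P\to\bar P$. It is nonzero on $Z$, so it is not a
coboundary. This contradicts Lemma \ref{van}.
\end{proof}

\subsection{}
Fix $\psi$. Since $Z'\to Z^{(1)}$ is a graded surjection of polynomial algebras, we may choose
homogeneous free generators $p_1,\dots,p_r,q_1,\dots,q_s$ of $Z'$ such that the $\psi(p_i)$
freely generate $Z^{(1)}$ and $\psi(q_j)=0$. As invariant polynomials, the $q_j$ have the extra
degrees listed in \S\ref{defs}. In particular $s=0$ exactly when $e$ has no exceptional
component.

It is known, and will be seen again in \S\ref{cent}, that $\gr\ZZ'=Z'$. Choose lifts
$\hat p_i,\hat q_j\in\ZZ'$; they freely generate $\ZZ'$. By a \emph{central datum} we mean a pair
$(B,\zeta)$, where $B$ is a quantization of $Z$ with its zero bracket, and $\zeta$ is a
filtered homomorphism from $\ZZ'$ to the centre of $B$ with $\gr\zeta=\psi|_{Z'}$. An
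isomorphism of central data is an isomorphism of quantizations compatible with the maps $\zeta$.

Here is the classification.

\begin{Thm}\label{main}
Let $e$ be any nilpotent element of a semisimple Lie algebra $\g$.

{\rm(i)} The functor $(B,\zeta)\mapsto H'\otimes_{\ZZ'}B$ is an equivalence from the groupoid of
central data to the groupoid of quantizations of $P$.

{\rm(ii)} Assume that no component of $e$ is principal. Let $g=(g_1,\dots,g_s)$ run over the
tuples of polynomials in $p_1,\dots,p_r$ with $\deg g_j<\deg q_j$. Then the algebras
\[
A_g=H'\big/\bigl(\hat q_j-g_j(\hat p_1,\dots,\hat p_r)\;:\;1\le j\le s\bigr)
\]
are quantizations of $P$. Every quantization of $P$ is isomorphic to exactly one $A_g$, and
the isomorphism is unique.

{\rm(iii)} All quantizations of $P$ are isomorphic to $H$ if and only if $e$ has no exceptional
component and the simple ideals in which $e$ is principal have total rank at most $1$.
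\end{Thm}

For example, the space of tuples $g$ has dimension $2$ in type $B_2$ and $11$ in type $F_4$.
For the two exceptional orbits in $G_2$ it has dimension $4$ and $2$. When $e$ has principal
components, (i) reduces the classification to that of central data, which we do not attempt
to list. For $e$ principal in $\g$ it is a tautology.

\section{\bf Lifting of homomorphisms}\label{sec:lift}
\subsection{}
Until \S\ref{concl}, the element $e$ is ordinary, $R=P\otimes_ZY$ is as in \S\ref{Y}, and $A$ is a
quantization of $R$. Theorem \ref{main} will be deduced from two propositions, applied to $e'$.

\begin{Prop}\label{lift}
There is a unique filtered algebra homomorphism $\Phi:H\to A$ such that $\gr\Phi$ is the
natural map $P\to R$.
\end{Prop}

\begin{Prop}\label{split}
The centralizer $B$ of $\Phi(H)$ in $A$ is a quantization of $Y$, and multiplication gives
an isomorphism of quantizations $H\otimes_\ZZ B\cong A$.
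\end{Prop}

We say that a multilinear map of filtered spaces has \emph{degree $\le m$} if it raises the total
filtration degree by at most $m$. Its \emph{symbol} is then the induced map of degree $m$ on
associated graded spaces. The differential $\delta$ is homogeneous, so a homogeneous coboundary
has a homogeneous primitive.

\subsection{}\label{exist}
We begin with the existence of $\Phi$. For a filtered linear map $\Phi:H\to A$ whose symbol
is the natural map, put
\[
D(a,b)=\Phi(a)\Phi(b)-\Phi(ab),\qquad L(a,b)=[\Phi a,\Phi b]-\Phi[a,b].
\]
Note that $L(a,b)=D(a,b)-D(b,a)$. Consider the condition
\begin{equation}\label{stage}
\deg D\le-k,\qquad \deg L\le-k-2 .
\end{equation}
It holds for $k=1$, since $P\to R$ is a Poisson homomorphism. Assuming it for some $k\ge1$,
we shall achieve it for $k+1$ by adding to $\Phi$ maps of degree $\le-k$.

Adding such a map $w$ changes $D$ and $L$, respectively, by
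\begin{gather*}
\Phi(a)w(b)+w(a)\Phi(b)-w(ab)+w(a)w(b),\\
[\Phi a,wb]+[wa,\Phi b]-w[a,b]+[wa,wb].
\end{gather*}
So \eqref{stage} is preserved. In each line the last term does not affect the symbol.

By associativity, the symbol of $D$ is a Hochschild $2$-cocycle of $P$ with values in $R$. It is
symmetric, since $\deg L<-k$. It therefore defines a commutative square-zero extension of the
polynomial algebra $P$, and such an extension splits. Thus the symbol is a Hochschild
coboundary, and after a first correction we have $\deg D\le-k-1$.

Next, we have the identities
\begin{align*}
L(a,bc)&=L(a,b)\Phi(c)+\Phi(b)L(a,c)\\
&\qquad-[\Phi a,D(b,c)]+D([a,b],c)+D(b,[a,c]),\\
0&=\textstyle\sum_{\mathrm{cyclic}}\bigl([\Phi a,L(b,c)]+L(a,[b,c])\bigr).
\end{align*}
The three terms involving $D$ have degree $\le-k-3$. So the first identity says that the symbol
$\bar L$ of degree $-k-2$ lies in $C^2(P;R)$, and the second says that $\delta\bar L=0$. By
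Corollary \ref{vanY}, $\bar L=-\delta u$ for a derivation $u:P\to R$ of degree $-k$. Add to $\Phi$
a map with symbol $u$. This makes $\deg L\le-k-3$. As $u$ is a derivation, we still have
$\deg D\le-k-1$.

The corrections made at step $k$ vanish on $F_{k-1}H$. Hence the maps $\Phi$ stabilize on each
$F_nH$, and their limit is a homomorphism.

\subsection{}
Let $\Phi_1,\Phi_2$ be two homomorphisms as in Proposition \ref{lift}, and suppose that
$w=\Phi_1-\Phi_2$ has degree $\le-k$, with $k\ge1$. We have
\[
w(ab)=w(a)\Phi_2(b)+\Phi_1(a)w(b),\qquad w[a,b]=[wa,\Phi_2b]+[\Phi_1a,wb].
\]
So the symbol of $w$ is a $1$-cocycle. By Corollary \ref{vanY} it equals $\delta r$ for some
$r\in R_{2-k}$. Since $P_0=\C$ and $P_1=0$, the element $r$ lies in $Y$, and $\delta r=0$. Thus $w$
has degree $\le-k-1$. By induction $w=0$, which finishes the proof of Proposition \ref{lift}.

\subsection{}\label{cent}
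We turn to Proposition \ref{split}. Clearly $\gr B\subset HP^0(P;R)=Y$. Conversely, let
$y\in Y_n$ and lift it to $b\in F_nA$. The map $a\mapsto[\Phi a,b]$ has degree $\le n-2-k$ with
$k=1$. For any $k\geq 1$ for which this bound holds, the Leibniz and Jacobi identities show that the
symbol is a $1$-cocycle. It therefore equals $\delta r$ with $r\in R_{n-k}$. Subtracting a lift of
$r$ from $b$, we obtain the bound for $k+1$. No correction is made once $k>n$, so we end with
an element of $B$ lifting $y$. Hence $\gr B=Y$.

In particular, taking $A=H$ gives $\gr\ZZ=Z$. Lift a homogeneous $Z$-basis of $P$ to elements
$h_\alpha\in F_{d_\alpha}H$. Then $F_nH=\bigoplus_\alpha h_\alpha F_{n-d_\alpha}\ZZ$. Let $B_1$ be any
quantization of $Y$ with a central filtered homomorphism $\ZZ\to B_1$ lifting $Z\to Y$. The tensor
product filtration on $H\otimes_\ZZ B_1$ is given by
\[
F_n(H\otimes_\ZZ B_1)=\textstyle\bigoplus_\alpha h_\alpha\otimes F_{n-d_\alpha}B_1 .
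\]
It follows that $H\otimes_\ZZ B_1$ is a quantization of $P\otimes_ZY$.

This applies to $B$, because $\Phi(\ZZ)$ is contained in $B$ and commutes with $B$. The
multiplication map $H\otimes_\ZZ B\to A$ is a filtered homomorphism inducing the identity on $R$,
so it is an isomorphism. Proposition \ref{split} is proved.

\subsection{}\label{concl}
We can now prove Theorem \ref{main}. Apply the above to $e'$ and $Y=Z$, so that $R=P$ by
Proposition \ref{unf}. By \S\ref{cent}, the functor in (i) is well defined and essentially
surjective. For $A=H'\otimes_{\ZZ'}B$, the map $\Phi$ is the obvious one. Its centralizer contains
$B$ and has the same associated graded, so it equals $B$. By the uniqueness in Proposition
\ref{lift}, an isomorphism of quantizations intertwines the maps $\Phi$. It thus restricts to an
isomorphism of central data, and it is determined by this restriction. This proves (i).

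In the situation of (ii), $\gr\zeta$ is surjective. So $B$ is the polynomial algebra on the
elements $\zeta(\hat p_i)$, filtered by weighted degree. As $\psi(q_j)=0$, we have
$\zeta(\hat q_j)=g_j(\zeta(\hat p_1),\dots,\zeta(\hat p_r))$ for a unique $g_j$ of degree less than
$\deg q_j$. Every tuple $g$ arises in this way. Two central data are isomorphic exactly when their
tuples agree, and the isomorphism is unique since $\zeta$ is onto. Finally,
$H'\otimes_{\ZZ'}B=A_g$. So (ii) follows from (i).

For (iii), write $Z^{(2)}=\C[y_1,\dots,y_m]$, where $m$ is the total rank in question. There is a
central datum with $B=Z$, $\zeta(\hat p_i)=\psi(p_i)$ and $\zeta(\hat q_j)=0$. If $s>0$, putting
$\zeta(\hat q_1)=1$ instead gives a non-isomorphic datum. If $m\ge2$, so does replacing the relation
$[y_1,y_2]=0$ by $[y_1,y_2]=1$; this is allowed because $\deg y_i\ge4$. If $s=0$ and $m\le1$, then
any $B$ is generated by the central subalgebra $\zeta(\ZZ')$ and at most one more element. Hence
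$B$ is $\ZZ'$ or $\ZZ'[y_1]$, and there is a single central datum up to isomorphism. The proof
of Theorem \ref{main} is complete.

\medskip\noindent
{\bf Remark.}\, In (ii), each filtered algebra occurs for only finitely many $g$, even if the
identification of its associated graded with $P$ is forgotten. Indeed, the graded Poisson
automorphisms of $P$ form a linear algebraic group. By Corollary \ref{vanY}, its Lie algebra
consists of the derivations $\{r,-\}$ with $r\in P_2$. If $\hat r\in F_2A_g$ lifts $r$, then
$\exp\ad\hat r$ lifts $\exp\{r,-\}$. So the identity component of the group fixes each isomorphism
class of quantizations.

\section{\bf Kontsevich's star product}\label{sec:kont}
\subsection{}
For an affine space, Kontsevich \cite[\S6]{K} constructs an $L_\infty$-morphism $(\UU_n)_{n\ge1}$
from polyvector fields to polydifferential operators. The map $\UU_1$ is the natural inclusion.
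Each $\UU_n$ is given by a sum over graphs, is a differential operator in its arguments, and
commutes with affine changes of coordinates. A Poisson bivector $\pi$ defines the associative product
\[
a\star b=ab+\sum_{n\ge1}\frac{\hbar^{2n}}{n!}\,\UU_n(\pi,\dots,\pi)(a,b),
\]
normalized so that $a\star b-b\star a\equiv\hbar^2\{a,b\}$ modulo $\hbar^4$.

On $\SS$, the $n$-th term has Kazhdan degree $-2n$. So the sum is finite for $a,b\in P$, and setting
$\hbar=1$ gives a quantization $K=(P,\star)$ of $P$.

\begin{Thm}\label{kont}
For every $\g$ and $e$, the quantizations $H$ and $K$ are isomorphic. The isomorphism is unique if no
component of $e$ is principal.
\end{Thm}

For ordinary $e$ this follows from Theorem \ref{main}. The proof below covers all cases, and
rests on two lemmas.

\subsection{}
We give $\hbar$ degree $1$. Let $\pi$ be a Poisson structure of degree $-2$ on a power series ring
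$\C[[x_1,\dots,x_N]]$, whose variables are homogeneous for a $\C^*$-action with arbitrary integer
weights. Write $\KK(\pi)=(\C[[x_1,\dots,x_N,\hbar]],\star)$. The \emph{order} of a series is its order
of vanishing in the $x_i$ and $\hbar$. Since $\hbar^2\pi$ does not lower the order, neither does $\star$.

\begin{Lem}\label{coord}
Let $\sigma$ be a $\C^*$-equivariant Poisson isomorphism between two such power series rings, with
brackets $\pi$ and $\pi'$. Then $\sigma$ lifts to an equivariant isomorphism $\KK(\pi)\to\KK(\pi')$ of
topological $\C[[\hbar]]$-algebras.
\end{Lem}

\begin{proof}
The claim is clear for linear $\sigma$. So we may assume $\sigma=\exp v$, where $v$ is a
$\C^*$-invariant vector field vanishing to second order. Let $\pi_t$ be the transform of $\pi$ by
$\exp tv$, let $\star_t$ be its star product, and put
\[
\xi_t=\sum_{n\ge0}\frac{\hbar^{2n}}{n!}\,\UU_{n+1}(v,\pi_t,\dots,\pi_t).
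\]
This is a $\C^*$-invariant operator congruent to $v$ modulo $\hbar$. An $L_\infty$-morphism
carries infinitesimal gauge transformations to infinitesimal gauge transformations
\cite[\S4]{K}, which here means that
\[
\tfrac{d}{dt}(a\star_tb)=\xi_t(a\star_tb)-(\xi_ta)\star_tb-a\star_t(\xi_tb).
\]
The maps $\UU_n$ commute with dilations. As $v$ raises the order and $\hbar^2\pi_t$ does not lower
it, $\xi_t$ raises the order. Modulo terms of any given order, $\xi_t$ is polynomial in $t$.
The equation $\dot T_t=\xi_tT_t$, $T_0=1$, is thus solved by a convergent series of iterated
integrals. The displayed formula gives $T_t(a\star_0b)=T_ta\star_tT_tb$, and $T_1$ is the required lift.
\end{proof}

Taking $\C^*$-finite vectors and setting $\hbar=1$, we see that every graded Poisson automorphism of $P$
lifts to $K$. Likewise, any system of homogeneous coordinates on $\SS$ may be used to define $K$.

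\subsection{}
Let $\chi\in\g^*$ correspond to $e$, and equip $V=[f,\g]$ with the symplectic form
$\omega(x,y)=\chi([x,y])$. Let $U_\hbar$ and $\WW$ be the $\C[\hbar]$-algebras generated by $\g$ and $V$,
with relations
\[
xy-yx=\hbar^2[x,y]\qquad\text{and}\qquad xy-yx=\hbar^2\omega(x,y),
\]
respectively. Both are graded by giving degree $i+2$ to an $\ad h$-eigenvector of eigenvalue $i$. Let
$\widehat U$ be the completion of $U_\hbar$ at the ideal generated by $\hbar$ and all $x-\chi(x)$. Let
$\widehat\WW$ be the completion of $\WW$ at the ideal generated by $\hbar$ and $V$. For a quantization $A$
of $P$, write $A_\hbar=\bigoplus_n\hbar^nF_nA$ for the Rees algebra and $\widehat A$ for its completion
with respect to the grading. Completed tensor products are over $\C[[\hbar]]$.

Losev's decomposition theorem (\cite[\S3.3]{L1}, see also \cite[\S2.3]{L2}) provides a
$\C^*$-equivariant isomorphism of topological $\C[[\hbar]]$-algebras
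\begin{equation}\label{losev}
\widehat U\cong\widehat\WW\hot\widehat H .
\end{equation}
The next lemma is a form of his uniqueness result for such decompositions, cf.\ \cite[\S2]{L3}.

\begin{Lem}\label{cancel}
Let $A,A'$ be quantizations of $P$. If there is an equivariant isomorphism
$\theta:\widehat\WW\hot\widehat{A'}\to\widehat\WW\hot\widehat A$ of topological
$\C[[\hbar]]$-algebras, then $A'\cong A$ as filtered algebras.
\end{Lem}

\begin{proof}
Introduce a second grading, by \emph{weight}, on $\WW\otimes_{\C[\hbar]}A_\hbar$: elements of $V$ have
weight $1$, and on $A_\hbar$ the weight is the degree. The algebra $\widehat\WW\hot\widehat A$ is the
completion for this grading, and $\hbar^{-2}[-,-]$ has weight $-2$. The weight one component is
$V\oplus\C\hbar$, since $P_1=0$.

For $v\in V$, the element $\theta(v)$ lies in the maximal ideal. Write its weight one part as
$\gamma(v)+c(v)\hbar$. The relations of $\WW$ show that $\gamma$ preserves $\omega$. So
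$v\mapsto\gamma(v)+c(v)\hbar$ defines an equivariant automorphism of $\WW$. Composing $\theta$ with its
inverse, we may assume that
\[
\theta(v)=v+\beta(v)+(\text{terms of weight}>k),
\]
where $\beta(v)$ has weight $k$ and $k\ge2$.

Identify $\WW\otimes_{\C[\hbar]}A_\hbar$ with $SV\otimes A_\hbar$ by symmetrization. Then
$\hbar^{-2}\ad u$, for $u\in V$, becomes the derivation $\partial_u$ of $SV$ with
$\partial_uv=\omega(u,v)$. The part of weight $k+1$ of the relation
$[\theta u,\theta v]=\hbar^2\omega(u,v)$ reads $\partial_u\beta(v)=\partial_v\beta(u)$. By the Poincar\'e
lemma, $\beta(v)=\partial_va$ for an element $a$ of weight $k+1$ and degree $2$. Composing $\theta$ with the
equivariant automorphism $\exp(\hbar^{-2}\ad a)$ removes $\beta$.

These corrections converge, so we may assume that $\theta$ is the identity on $V$. The centralizers of
$V$ on the two sides are $\widehat{A'}$ and $\widehat A$. Hence $\theta$ maps one onto the other. It
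remains to take $\C^*$-finite vectors and set $\hbar=1$.
\end{proof}

\subsection{}
We prove Theorem \ref{kont}. Let $\pi_\g$ be the Poisson structure of $\g^*$, written in the homogeneous
coordinates $x-\chi(x)$. By \cite[\S8.3.1]{K}, the identity map of $\g$ extends to an isomorphism
$U_\hbar\cong(\C[\g^*][\hbar],\star)$. The $n$-th star power of the ideal defining $\widehat U$ consists
of the polynomials of order $\ge n$. This follows by induction on $n$, since a monomial of order $n$ in
the coordinates differs from the corresponding star monomial by $\hbar$ times an element of order
$\ge n-1$. Thus $\widehat U\cong\KK(\pi_\g)$.

Reduce \eqref{losev} modulo $\hbar$. As $\gr H=P$, we get an equivariant Poisson isomorphism from
$\pi_\g$ to $\pi_V+\pi_\SS$, where $\pi_V$ is the constant structure defined by $\omega$. Lemma \ref{coord}
gives $\KK(\pi_\g)\cong\KK(\pi_V+\pi_\SS)$.

Expand Kontsevich's formula for $\pi_V+\pi_\SS$, labelling each interior vertex of a graph by one of the two
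summands. The bivector $\pi_V$ is constant, and $\pi_\SS$ does not involve the variables of $V$. So in a
nonzero term, a vertex labelled $\pi_V$ has no incoming edge, and its two outgoing edges end at the two
arguments. By Fubini's theorem the weight of the graph factors accordingly. The star product is therefore
the tensor product of the Moyal product and the star product of $\pi_\SS$. Altogether,
\[
\widehat\WW\hot\widehat H\;\cong\;\widehat U\;\cong\;\KK(\pi_V+\pi_\SS)\;=\;\widehat\WW\hot\widehat K .
\]

By Lemma \ref{cancel} there is a filtered isomorphism $H\to K$. It induces a graded Poisson automorphism
of $P$, and this automorphism lifts to $K$. Composing with the inverse of the lift, we obtain an
isomorphism of quantizations. The uniqueness assertion follows from Theorem \ref{main}(ii), and Theorem
\ref{kont} is proved.

Together with Lemma \ref{coord}, it has the following consequence.

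\begin{Cor}
Every graded Poisson isomorphism between two Slodowy slices, possibly in different Lie algebras, lifts to
a filtered isomorphism of the corresponding finite $W$-algebras.
\end{Cor}

\subsection{}
Finally, we remove the Kazhdan grading from the uniqueness statement.

\begin{Thm}\label{anygrading}
Let $e$ be ordinary. Let $A=\bigcup_{n\ge0}F_nA$ be a filtered algebra with $F_0A=\C$ and
$[F_mA,F_nA]\subset F_{m+n-d}A$ for some $d\ge1$. Give $\gr A$ the resulting bracket of degree $-d$. If
$\gr A\cong P$ as ungraded Poisson algebras, then $A\cong H$.
\end{Thm}

\begin{proof}
Identify $\gr A$ with $P$. Let $E$ and $E_1$ be the Euler derivations of the Kazhdan grading and of the new
grading. Then $E_1-\frac d2E$ is a Poisson derivation. By Corollary \ref{vanY} it equals $\{r,-\}$, where
$r=\sum_{j\ge2}r_j$ with $r_j\in P_j$. So $E_1$ preserves the ideals $P_{\ge n}$. In particular $P_{\ge1}$ is
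also the ideal of elements of positive degree for the new grading. On the associated graded of this
filtration by ideals, $E_1$ induces $E_2=\frac d2E+\{r_2,-\}$. Hence $E_2$ is the Euler derivation of a
positive grading, and it commutes with $E$.

Work in the completion $\widehat P=\prod_nP_n$. For $a\in P_j$ with $j\ge3$, conjugating $E_1$ by
$\exp\{a,-\}$ replaces $r_j$ by $r_j-(E_2-d)a$ and leaves the lower terms of $r$ unchanged. Since $E_2$ is
semisimple, we can arrange successively that $(E_2-d)r_j=0$ for all $j\ge3$. Then $E_1-E_2$ commutes with
$E_2$ and is nilpotent on each $P/P_{\ge n}$. As $E_1$ is semisimple on these quotients, we get $E_1=E_2$.

Thus the original $E_1$ is conjugate to $E_2$ by a Poisson automorphism of $\widehat P$. Both gradings are
positive, so $P$ is the span of the eigenvectors in $\widehat P$ of either derivation. The automorphism
therefore preserves $P$, and we may assume $E_1=E_2$.

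Define $K$ using coordinates that are homogeneous for both gradings. The $n$-th term of $\star$ has degree
$-nd$ for the new grading, so $K$ quantizes $P$ with this grading as well. The argument of \S\ref{exist}
uses only that $P$ is a graded polynomial algebra with $HP^2(P;P)=0$, and it applies with $-k-2$ in
\eqref{stage} replaced by $-k-d$. It yields a filtered homomorphism $K\to A$ inducing the identity on $P$.
Hence $A\cong K\cong H$.
\end{proof}

\section{\bf Appendix:\ The eight-dimensional orbit in $G_2$}\label{app}
We verify \eqref{nilp} for the last row of the table. For both $e$ and $e'$, the centralizer of the
$\mathfrak{sl}_2$-triple is $\fs\cong\mathfrak{sl}_2$. It forms the degree $2$ part of the coordinate ring, and
acts through the Poisson bracket in the natural way. Write $V_k$ for the simple $\mathfrak{sl}_2$-module of
highest weight $k$. Under the triple and $\fs$,
\[
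\g=(V_2\otimes V_0)\oplus(V_0\otimes V_2)\oplus(V_3\otimes V_1),\qquad
\g'\cong\g\oplus(V_6\otimes V_0).
\]
So $P$ is freely generated by $\fs$, a basis $a,b$ of a copy of $V_1$ in degree $5$, and an $\fs$-invariant of
degree $4$. The algebra $P'$ has one more generator, of degree $8$. For the invariant generators we may take
the quadratic invariant of $\g$, resp.\ the basic quadratic and quartic invariants of $\g'$. In the second case
this is because $e'$ is principal in $\mathfrak{sp}_4\subset\mathfrak{sp}_6$.

Dividing by these Poisson central generators leaves $\C[\fs^*][a,b]$ in both cases. The bracket $\{a,b\}$ is an
$\fs$-invariant of degree $8$. So it equals $\kappa\Omega^2$, where $\Omega\in S^2\fs$ is the Casimir element and
$\kappa\in\C$. The nilpotent part of the slice is cut out by the image $F\neq0$ of the remaining basic invariant,
a Poisson central element of degree $12$. The $\fs$-invariants of degree $12$ are spanned by $\Omega^3$ and the
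invariant $I\in\fs\otimes S^2V_1$. Since $\{\Omega^3,a\}\ne0$, the bracket determines $F$ up to a scalar.

Suppose $\kappa=0$. Then $\{I,-\}$ maps $V_1$ equivariantly to $S^3V_1$, so it is zero, and $F$ is a multiple of
$I$. The nilpotent part of the slice then contains the Poisson subvariety $\{a=b=0\}=\fs^*$, which has infinitely
many leaves. This is impossible. So $\kappa\neq0$ in both cases, and rescaling $a,b$ makes $\kappa=1$. The two graded
Poisson algebras $\C[\fs^*][a,b]$ and their ideals $(F)$ now coincide, which gives \eqref{nilp}.

\end{document}
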